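\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hS}{\widehat{\Sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{center}
{\LARGE High-dimensional prediction with unknown covariance:\\[4pt] Plug-in rules, mixtures, and missing data}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider sequential prediction of $p$-dimensional Gaussian vectors whose covariance is drawn from an arbitrary prior. The Bayes rule under logarithmic loss is a mixture of Gaussians, and the usual substitute is a single Gaussian with the posterior mean covariance. We determine the order of the worst-case cost of this substitution. If the eigenvalues of the covariance lie in $[1,\kappa]$, the excess risk, summed over \emph{all} sample sizes, is at most $355\,p\,\kappa\log\kappa$, and the linear dependence on $p$ is optimal. The prior needs no smoothness, symmetry or structure, the posterior need not concentrate, and entries of the data may be missing. It follows that \emph{(i)} mutual information equals the cumulative Bayes risk of covariance estimation up to $O(p)$; \emph{(ii)} over any convex class of well-conditioned covariances, estimators with values in the class attain the minimax redundancy up to $O(p)$; and \emph{(iii)} linear denoising and imputation have total excess error $O(p)$ over the Bayes rules. The proof rests on a dimension-free form of the Kac--Bernstein theorem for Gaussian mixtures.
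\end{abstract}

\section{Introduction}

There are two standard ways to predict a new observation from a parametric model. The \emph{estimative}, or plug-in, method picks one member of the model. The \emph{predictive} method averages the members against the posterior. Aitchison~\cite{Ait75} showed that the second is optimal under Kullback--Leibler loss. The first is nonetheless the one in common use, since it yields a parameter estimate and, in Gaussian models, linear formulas for regression, filtering and imputation.

How much does the plug-in method lose? For a smooth prior in fixed dimension the answer is ``little'', because the posterior concentrates. This explanation is not available for a $p\times p$ covariance matrix when the sample size is comparable to $p$ or smaller. The posterior can then remain macroscopically spread out. For a structured prior, the predictive law is a mixture of many distant Gaussians, and it is not evident that any single Gaussian approximates it. We show that one does, at all but a bounded number of sample sizes and for every prior on well-conditioned matrices.

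\subsection{Problem set-up}\label{sec:setup}

Let $\Sigma$ be a random $p\times p$ covariance matrix. Given $\Sigma$, let $x_1,x_2,\dots$ be independent with law $\N(\Sigma)$, the centered Gaussian with covariance $\Sigma$.

\subsubsection{Observation models}

At time $t$ we observe $y_t=M_tx_t$, where $M_t$ is a matrix with $p$ columns and orthonormal rows. Let $\G_0$ be generated by auxiliary randomness independent of $(\Sigma,x_1,x_2,\dots)$, and put $\G_t=\G_0\vee\sigma(y_1,\dots,y_t)$. We require only that $M_{t+1}$ be $\G_t$-measurable. Two cases are of particular interest.

\paragraph{Complete data:} Here $M_t=I$ for every $t$, and $\G_0$ is trivial. \hfill$\diamondsuit$

\paragraph{Missing entries:} Here $M_t$ selects a subset of the coordinates. The subsets may be fixed, drawn at random, or chosen in light of earlier observations. \hfill$\diamondsuit$

\subsubsection{Prediction rules}

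A prediction rule at time $t$ is a $\G_t$-measurable probability law $Q$ for $y_{t+1}$. Its risk is $\E\,\KL\bigl(\N(M_{t+1}\Sigma M_{t+1}^\top)\,\|\,Q\bigr)$. We compare two rules.

\paragraph{Bayes mixture:} This is the conditional law $P_t$ of $y_{t+1}$ given $\G_t$. We write $r_t$ for its risk. \hfill$\diamondsuit$

\paragraph{Gaussian plug-in:} With $\hS_t=\E[\Sigma\mid\G_t]$, this is $Q_t=\N(M_{t+1}\hS_tM_{t+1}^\top)$. We write $\bar r_t$ for its risk. \hfill$\diamondsuit$

\medskip
The first rule is optimal among all rules and the second among Gaussian rules (Lemma~\ref{lem:basic}). The quantity we study is the \emph{plug-in gap}
\[
g_t=\bar r_t-r_t .
\]

\subsection{A motivating example}\label{sec:example}

Take complete data, and let $\Sigma$ equal $I$ or $\kappa I$ with probability $1/2$ each. Before any data arrive, Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:twopoint}
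r_0\le\log 2,\qquad \bar r_0=\frac p4\log\frac{(1+\kappa)^2}{4\kappa}.
\end{equation}
The gap can therefore be of order $p$, even when the mixture has bounded risk. In this example it does not last: for large $p$, the norm of $x_1$ reveals $\Sigma$.

The example suggests a way to do much worse. A covariance matrix has of order $p^2$ free parameters, while one observation carries only $O(p)$ nats about it. A prior could thus keep $\Sigma$ hidden for of order $p$ steps, and one might try to make the predictive law far from Gaussian at each of them. The total gap would then be of order $p^2$. Our main theorem rules this out. Up to a factor depending on $\kappa$, the two-point prior is already the worst case.

\subsection{Contributions and paper outline}

\begin{description}
\item[The total cost of the plug-in rule.] We prove that $\sum_{t\ge0}g_t\le355\,p\,\kappa\log\kappa$ for every prior on matrices with spectrum in $[1,\kappa]$, and for every observation model in Section~\ref{sec:setup}. The order in $p$ is sharp. See Theorem~\ref{thm:main}.
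\item[A one-step inequality.] We bound the relative entropy from a Gaussian mixture to its matching Gaussian by the effect of one additional sample. The constants do not involve the dimension. See Proposition~\ref{prop:step}.
\item[Consequences for estimation.] We obtain an information--estimation relation for covariance matrices, an equivalence between proper and improper minimax risks with leading constant one, and the near-optimality of linear denoising and imputation. See Section~\ref{sec:consequences}.
\end{description}

The comparison of estimative and predictive rules is a classical problem, but we have not seen the uniform statement above formulated as a conjecture. We settle its dependence on the dimension and the sample size. We do not determine the optimal dependence on $\kappa$.

Section~\ref{sec:main} states the main results and Section~\ref{sec:consequences} their consequences. Section~\ref{sec:proofs} proves the main results, and Section~\ref{sec:discussion} lists open questions. The appendices contain the standard identities and the proofs of the corollaries.

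\subsection{Related work}

\paragraph{Estimative and predictive densities:} For Gaussian models with invariant or conjugate priors, the predictive law is a Student distribution and can be compared with plug-in rules explicitly~\cite{Ait75,Mur77,Ng80}. Komaki~\cite{Kom96} compares the two methods by higher-order expansions in fixed dimension. Sequential plug-in codes go back to Dawid~\cite{Daw84} and Rissanen~\cite{Ris84}. In regular models with $k$ parameters, they share the leading term $\frac k2\log n$ of the redundancy with Bayes mixtures~\cite{CB90,Gru07}, with remainders that depend on the model and the prior. Gaussian rules are not always adequate in high dimension: for sparse means, Mukherjee and Johnstone~\cite{MJ15} show that minimax predictive densities lie outside the Gaussian family.

\paragraph{Covariance estimation and mutual information:} Exact risks of rotation-equivariant covariance estimators are known when $p$ and $n$ are proportional~\cite{LW18}. Bernstein--von Mises theorems for covariances~\cite{Sil17} concern a concentrating posterior. For general classes of laws, mutual information determines the minimax redundancy~\cite{Hau97} and minimax rates~\cite{YB99}, with upper bounds attained by mixtures. Mutual information equals a cumulative estimation risk for the Gaussian channel~\cite{Dun70} and for scalar L\'evy channels~\cite{JVW17}. Corollary~\ref{cor:info} is an approximate analogue for covariance matrices. We know of no earlier bound on the plug-in gap that is uniform over priors and of smaller order than the risk itself.

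\paragraph{Gaussian approximation:} Celli and Peccati~\cite{CP25} bound the relative entropy from a Gaussian mixture to a Gaussian by the fluctuations of the random covariance. In our setting those fluctuations need not be small. Dimension-free stability results for entropy inequalities, such as~\cite{EM20}, assume log-concavity, which Gaussian mixtures generally lack.

Our proof uses several known ideas. Rotating two copies of a random vector is the device behind the Kac--Bernstein theorem~\cite{Kac39} and the doubling argument of Geng and Nair~\cite{GN14}. That an almost additive function of Gaussian variables is almost linear, by a Hermite expansion, is due to Brown~\cite{Bro82}. Barron~\cite{Bar86} combined this with de Bruijn's identity. That one more observation usually changes little is the principle behind pinning lemmas~\cite{Mon08,RT12} and the work of Reeves and Pfister~\cite{RP19}. The additional step here is that the resulting linear map, which depends on $\Sigma$, can be estimated from a \emph{single} sample by injecting noise.

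\subsection{Notation}

We write $\KL$, $h$ and $\MI$ for relative entropy, differential entropy and mutual information, in nats. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\|Z\|_{L^2}^2=\E\|Z\|^2$. The symbol $\preceq$ denotes the semidefinite order. The vectors $w,w',\dots$ are standard Gaussian and independent of all other randomness.

\section{Main results}\label{sec:main}

We make one assumption on the prior.

\begin{assumption}[Bounded spectrum]\label{asm}
For some $\kappa\ge1$, we have $I\preceq\Sigma\preceq\kappa I$ almost surely.
\end{assumption}

With complete data the risks are invariant under linear changes of variable, so $I$ may be replaced by any fixed positive definite matrix. The following standard facts are proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
Under Assumption~\ref{asm}, fix $t\ge0$ and write $M=M_{t+1}$.
\begin{enumerate}
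\item[(a)] The rule $P_t$ minimizes the risk, and $r_t=\MI(\Sigma;y_{t+1}\mid\G_t)$.
\item[(b)] The rule $Q_t$ minimizes the risk among Gaussian rules, and
\[
\bar r_t=\tfrac12\E\bigl[\log\det(M\hS_tM^\top)-\log\det(M\Sigma M^\top)\bigr].
\]
\item[(c)] The gap satisfies $g_t=\E\,\KL(P_t\,\|\,Q_t)$.
\end{enumerate}
\end{lemma}

\subsection{A single prediction step}

By Lemma~\ref{lem:basic}(c), we must compare a mixture of centered Gaussians with the Gaussian of the same covariance. The next result does so in any dimension. It involves a fictitious sample $u$ that is slightly less noisy than the data.

\begin{proposition}\label{prop:step}
Let $\Sigma$ satisfy Assumption~\ref{asm}. Given $\Sigma$, let $x,x'\sim\N(\Sigma)$ and $u\sim\N(\Sigma-\frac12I)$ be independent. Let $P$ be the law of $x$, and put $C=\E\Sigma$ and $C'=\E[\Sigma\mid x']$. Then
\[
\KL\bigl(P\,\|\,\N(C)\bigr)\le350\,\kappa\,\MI(x;u)+9\,\E\,\KL\bigl(\N(C')\,\|\,\N(C)\bigr).
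\]
\end{proposition}

Thus a mixture is close to Gaussian unless one sample either says much about another or substantially moves the posterior mean of the covariance. The second term cannot be dropped. In the example of Section~\ref{sec:example}, the left side is of order $p$ while $\MI(x;u)\le\log2$.

To see the link with the Kac--Bernstein theorem, note that $(x+x')/\sqrt2$ and $(x-x')/\sqrt2$ have the same joint law as $x$ and $x'$. If $x$ and $x'$ were independent, their sum and difference would be too, and $P$ would be Gaussian. The proposition is a quantitative version of this argument.

\subsection{The total cost of the plug-in rule}

Set $K_\kappa=355\,\kappa\log\kappa$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Under Assumption~\ref{asm}, for every prior and every observation model in Section~\ref{sec:setup},
\[
\sum_{t=0}^{\infty}g_t\le K_\kappa\,p .
\]
\item[(b)] For each $\kappa>1$ there is $c_\kappa>0$ with the following property. For every $p$, some prior satisfying Assumption~\ref{asm} has $g_0\ge c_\kappa p$ with complete data.
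\end{enumerate}
\end{theorem}

We make two remarks. First, part (a) implies that $g_t\ge\varepsilon p$ for at most $K_\kappa/\varepsilon$ values of $t$. This count depends neither on the dimension nor on the prior. Second, the risks themselves may be far larger than the gap. For a smooth prior on all matrices satisfying Assumption~\ref{asm}, with $\kappa>1$ and complete data, the cumulative risk grows as $\frac{p(p+1)}4\log n$~\cite{CB90}. The theorem says that the plug-in rule adds only a bounded number of nats per coordinate, over an infinite horizon.

\section{Consequences}\label{sec:consequences}

The results in this section are proved in Appendix~\ref{app:cor}.

\subsection{Mutual information and Bayes risk}

With complete data, $\bar r_t$ is the Bayes risk of estimating $\Sigma$ under the entropy loss
\[
\KL\bigl(\N(\Sigma)\,\|\,\N(\Gamma)\bigr)=\tfrac12\bigl[\tr(\Gamma^{-1}\Sigma)-\log\det(\Gamma^{-1}\Sigma)-p\bigr].
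\]

\begin{corollary}\label{cor:info}
Under Assumption~\ref{asm}, put $\MI_n=\MI(\Sigma;y_1,\dots,y_n\mid\G_0)$.
\begin{enumerate}
\item[(a)] For all $n$, we have $\MI_n\le\sum_{t<n}\bar r_t\le\MI_n+K_\kappa p$.
\item[(b)] With complete data, $r_{n+m}\le\bar r_{n+m}\le r_n+K_\kappa p/m$ for all $n\ge0$ and $m\ge1$.
\item[(c)] Consider complete data and a sequence of priors indexed by $p$, with $\kappa$ fixed, and let $n_p\to\infty$. Suppose that $\MI_{\lfloor\tau n_p\rfloor}/(pn_p)\to F(\tau)$ for all $\tau$ in an open subinterval of $(0,\infty)$. Then $\bar r_{\lfloor\tau n_p\rfloor}/p\to F'(\tau)$ wherever $F$ is differentiable.
\end{enumerate}
\end{corollary}

By part (c), any limit theorem for the mutual information also gives the exact asymptotic Bayes risk of covariance estimation.

\subsection{Proper and improper minimax risks}

Take complete data, and let $\mathcal S$ be a compact set of matrices with spectrum in $[1,\kappa]$. Define
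\[
R_n=\inf_{Q}\sup_{\Sigma\in\mathcal S}\E_\Sigma\KL\bigl(\N(\Sigma)\,\|\,Q\bigr),\qquad
\bar R_n=\inf_{\Gamma}\sup_{\Sigma\in\mathcal S}\E_\Sigma\KL\bigl(\N(\Sigma)\,\|\,\N(\Gamma)\bigr).
\]
Here $Q$ ranges over all laws computed from $n$ samples, and $\Gamma$ over all estimators computed from $n$ samples with values in $\conv\mathcal S$. Let $\mathsf{Cap}_n$ be the supremum of $\MI_n$ over priors on $\mathcal S$.

\begin{corollary}\label{cor:minimax}
\begin{enumerate}
\item[(a)] For all $n\ge0$ and $m\ge1$, we have $R_{n+m}\le\bar R_{n+m}\le R_n+K_\kappa p/m$.
\item[(b)] For every $n$ there are estimators $\Gamma_t=\Gamma_t(x_1,\dots,x_t)\in\conv\mathcal S$ such that
\[
\sup_{\Sigma\in\mathcal S}\ \sum_{t<n}\E_\Sigma\KL\bigl(\N(\Sigma)\,\|\,\N(\Gamma_t)\bigr)\le\mathsf{Cap}_n+K_\kappa p .
\]
No sequence of rules, Gaussian or otherwise, has worst-case cumulative risk below $\mathsf{Cap}_n$.
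\end{enumerate}
\end{corollary}

When $\mathcal S$ is convex, these estimators are proper. When $\mathcal S$ is finite, part (b) gives cumulative risk at most $\log|\mathcal S|+K_\kappa p$, with constant one in front of $\log|\mathcal S|$. By~\eqref{eq:twopoint}, an additive term of order $p$ is needed already for $\mathcal S=\{I,\kappa I\}$.

\subsection{Denoising and imputation}

Suppose that $y_{t+1}$ is to be estimated from $\G_t$ and $z=Ay_{t+1}+Bw$, where $A$ and $B$ are $\G_t$-measurable matrices. Taking $A=I$ gives denoising. Taking $B=0$ and letting $A$ select coordinates gives imputation of held-out entries. Let $\widehat y_{t+1}^{\,\mathsf{lin}}$ be the conditional mean of $y_{t+1}$ given $z$, computed as though $y_{t+1}$ had law $Q_t$. This estimator is linear in $z$.

\begin{corollary}\label{cor:linear}
Under Assumption~\ref{asm}, for any choice of $(A,B)$ at each time,
\[
\sum_{t=0}^\infty\Bigl(\E\bigl\|y_{t+1}-\widehat y^{\,\mathsf{lin}}_{t+1}\bigr\|^2-\E\bigl\|y_{t+1}-\E[y_{t+1}\mid z,\G_t]\bigr\|^2\Bigr)\le2\kappa K_\kappa\,p .
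\]
\end{corollary}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:pf-thm} deduces Theorem~\ref{thm:main} from Proposition~\ref{prop:step}. Section~\ref{sec:pf-prop} proves the proposition using Lemma~\ref{lem:key}, and Section~\ref{sec:pf-key} proves that lemma.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf-thm}

Let $u\sim\N(\Sigma-\frac12I)$ given $\Sigma$, conditionally independent of $(\G_0,x_1,x_2,\dots)$. The same $u$ is used at every time.

\paragraph{Step 1: Applying the one-step inequality.}
Condition on $\G_t$, so that $M=M_{t+1}$ is fixed. Since $MM^\top=I$, the matrix $\Lambda=M\Sigma M^\top$ has spectrum in $[1,\kappa]$. Given also $\Sigma$, the vectors $y_{t+1}\sim\N(\Lambda)$ and $Mu\sim\N(\Lambda-\frac12I)$ are independent.

We apply Proposition~\ref{prop:step} to the conditional law of $\Lambda$. The left side and the first term depend only on the law of $(x,u)$, and the second term only on the law of $(\Lambda,x')$. So $y_{t+1}$ may play the role of $x$ in the former and of $x'$ in the latter. Averaging over $\G_t$ and using Lemma~\ref{lem:basic}(c), we get
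\[
g_t\le350\,\kappa\,\MI(y_{t+1};Mu\mid\G_t)+9\,\E\,\KL\bigl(\N(M\hS_{t+1}M^\top)\,\|\,\N(M\hS_tM^\top)\bigr).
\]
By data processing, deleting $M$ from $Mu$ and from the two Gaussian laws can only increase the right side. Hence
\begin{equation}\label{eq:step}
g_t\le350\,\kappa\,\MI(y_{t+1};u\mid\G_t)+9\,\E\,\KL\bigl(\N(\hS_{t+1})\,\|\,\N(\hS_t)\bigr).
\end{equation}

\paragraph{Step 2: Summing the information terms.}
By the chain rule and the conditional independence of $u$,
\[
\sum_{t<n}\MI(y_{t+1};u\mid\G_t)=\MI(u;y_1,\dots,y_n\mid\G_0)\le\MI(u;\Sigma)=h(u)-h(u\mid\Sigma).
\]
The covariance of $u$ is at most $(\kappa-\frac12)I$, and its covariance given $\Sigma$ is at least $\frac12I$. The right side is therefore at most $\frac p2\log(2\kappa-1)\le p\log\kappa$.

\paragraph{Step 3: Summing the covariance terms.}
Since $(\hS_t)$ is a martingale, $\E\tr(\hS_t^{-1}\hS_{t+1})=p$. Thus
\[
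\sum_{t<n}\E\,\KL\bigl(\N(\hS_{t+1})\,\|\,\N(\hS_t)\bigr)=\tfrac12\E\bigl[\log\det\hS_0-\log\det\hS_n\bigr]\le\tfrac p2\log\kappa .
\]
Summing~\eqref{eq:step} now gives $\sum_{t<n}g_t\le(350\kappa+4.5)\,p\log\kappa$ for every $n$. This proves part (a).

\paragraph{Step 4: The lower bound.}
Let $\Sigma$ be diagonal, with independent entries uniform on $\{1,\kappa\}$. Then $P_0$ is the product of $p$ copies of $\nu=\frac12\N(1)+\frac12\N(\kappa)$. Hence $g_0=p\,\KL\bigl(\nu\,\|\,\N(\frac{1+\kappa}2)\bigr)$. This divergence is positive because $\nu$ is not Gaussian, which proves part (b). \qed

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:pf-prop}

\subsubsection{Preliminaries}

For $s\ge0$, put
\[
y=x+\sqrt s\,w,\qquad S=\Sigma+sI,\qquad\xi=S^{-1}y .
\]
For a random vector $v$ that is independent of $(x,w)$ given $\Sigma$, define
\[
\rho_v=\E[\xi\mid y,v],\quad J_v(s)=\E\|\rho_v\|^2,\quad C_v=\E[\Sigma\mid v],\quad\ell_v(s)=\E\tr(C_v+sI)^{-1}.
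\]
We drop the subscript when $v$ is constant. Thus $\rho=\rho(y)=\E[S^{-1}\mid y]\,y$. Because the Gaussian likelihood is even in $y$, the function $\rho$ is odd. It also satisfies $\|\rho(y)\|\le\|y\|$.

The quantity $J_v$ is the Fisher information of $y$ given $v$, and $\ell_v$ is its Gaussian counterpart. The next lemma, proved in Appendix~\ref{app:fisher}, expresses all terms of the proposition through them.

\begin{lemma}\label{lem:fisher}
For every $v$ as above, the following hold.
\begin{enumerate}
\item[(a)] We have $J_v(s)-\ell_v(s)=\min_F\E\|\rho_v-F(v)y\|^2$, where $F$ ranges over square-integrable matrix-valued functions.
\item[(b)] We have $J_v(s)-J(s)=\E\|\rho_v-\rho\|^2$.
\item[(c)] With integrals taken over $s\in[0,\infty)$,
\begin{gather*}
\KL\bigl(P\,\|\,\N(C)\bigr)=\tfrac12\int(J-\ell),\qquad\MI(x;v)=\tfrac12\int(J_v-J),\\
\E\,\KL\bigl(\N(C_v)\,\|\,\N(C)\bigr)=\tfrac12\int(\ell_v-\ell).
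\end{gather*}
\item[(d)] For all $s\ge0$, we have $0\le\ell_v(s)-\ell(s)\le8\,\bigl(\ell_v(s+1)-\ell(s+1)\bigr)$.
\end{enumerate}
\end{lemma}

The main estimate says that if one sample barely changes the score, then the score given that sample is nearly linear.

\begin{lemma}\label{lem:key}
Let $a\in[-\frac12,0]$, and let $s\ge0$ satisfy $s>a$. Given $\Sigma$, let $v\sim\N(\Sigma+aI)$ be independent of $(x,w)$. Then
\[
J_v(s)-\ell_v(s)\le\Bigl(14+12\,\frac{\kappa+s}{s-a}\Bigr)\bigl(J_v(s)-J(s)\bigr).
\]
\end{lemma}

For an actual sample, $a=0$, and the constant blows up as $s\to0$. This is the reason for introducing $u$.

\subsubsection{Completing the proof}

Write
\[
\delta(s)=J_u(s)-J(s),\qquad\psi(s)=\ell_{x'}(s)-\ell(s).
\]
Both functions are nonnegative, by Lemma~\ref{lem:fisher}(b) and (d). The triple $(\Sigma,y,x')$ has the same law as $(\Sigma,y,u+w'/\sqrt2)$. So Jensen's inequality gives $J_{x'}\le J_u$, and therefore $0\le J_{x'}-J\le\delta$.

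We use Lemma~\ref{lem:key} in two cases: $a=-\frac12$ with $s\ge0$, and $a=0$ with $s\ge1$. In both, $(\kappa+s)/(s-a)\le2\kappa$, so the constant is at most $38\kappa$. We obtain
\begin{align}
J_u(s)-\ell_u(s)&\le38\kappa\,\delta(s)&&\text{for }s\ge0,\label{eq:u}\\
J_{x'}(s)-\ell_{x'}(s)&\le38\kappa\,\delta(s)&&\text{for }s\ge1.\label{eq:xp}
\end{align}

\paragraph{Step 1: Large noise.}
Let $s\ge1$. Since $J\le J_{x'}$, inequality~\eqref{eq:xp} yields
\begin{equation}\label{eq:large}
J(s)-\ell(s)\le38\kappa\,\delta(s)+\psi(s).
\end{equation}
By Lemma~\ref{lem:fisher}(a), $\ell_u\le J_u=J+\delta$. Hence also
\begin{equation}\label{eq:phi}
\ell_u(s)-\ell(s)\le39\kappa\,\delta(s)+\psi(s).
\end{equation}

\paragraph{Step 2: Small noise.}
Let $0\le s\le1$. We use $J\le J_u$, then~\eqref{eq:u} and Lemma~\ref{lem:fisher}(d), and finally~\eqref{eq:phi} at $s+1$:
\begin{align}
J(s)-\ell(s)&\le\bigl(J_u(s)-\ell_u(s)\bigr)+\bigl(\ell_u(s)-\ell(s)\bigr)\notag\\
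&\le38\kappa\,\delta(s)+8\bigl(\ell_u(s+1)-\ell(s+1)\bigr)\notag\\
&\le38\kappa\,\delta(s)+312\kappa\,\delta(s+1)+8\,\psi(s+1).\label{eq:small}
\end{align}

\paragraph{Step 3: Integrating.}
Integrating~\eqref{eq:small} over $[0,1]$ and~\eqref{eq:large} over $[1,\infty)$ gives
\[
\int_0^\infty(J-\ell)\le350\kappa\int_0^\infty\delta+9\int_0^\infty\psi .
\]
By Lemma~\ref{lem:fisher}(c), this is the claim. \qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:pf-key}

Fix $s$, and put $\sigma^2=s-a>0$ and $\Delta=J_v(s)-J(s)$.

\paragraph{Step 1: The score is almost additive.}
Let $y'=v+\sigma w'$ and $y_\pm=(y\pm y')/\sqrt2$. Given $\Sigma$, the vectors $y$ and $y'$ are independent with law $\N(S)$. The pair $(y,y')$ is a function of $(y,v,w')$, and $\E[\xi\mid y,v,w']=\rho_v$. Therefore
\[
\E[S^{-1}y\mid y,y']-\rho(y)=\E[\rho_v-\rho(y)\mid y,y'].
\]
By Jensen's inequality and Lemma~\ref{lem:fisher}(b), this vector has $L^2$ norm at most $\sqrt\Delta$.

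The triples $(\Sigma,y,y')$, $(\Sigma,y',y)$ and $(\Sigma,y_+,y_-)$ have the same law. In all three, the last two entries generate the same $\sigma$-field. It follows that
\[
\bigl\|\E[S^{-1}\mid y,y']\,\zeta-\rho(\zeta)\bigr\|_{L^2}\le\sqrt\Delta\qquad\text{for each }\zeta\in\{y,y',y_+\}.
\]
The first term inside the norm is linear in $\zeta$, and $y_+=(y+y')/\sqrt2$. The triangle inequality gives
\begin{equation}\label{eq:additive}
\Bigl\|\rho(y_+)-\frac{\rho(y)+\rho(y')}{\sqrt2}\Bigr\|_{L^2}^2\le(1+\sqrt2)^2\Delta\le6\Delta .
\end{equation}

\paragraph{Step 2: Given $\Sigma$, the score is almost linear.}
Condition on $\Sigma$, and expand $\rho=\sum_k\rho^{(k)}$ into Hermite components of degree $k$ in $L^2(\N(S))$. Only odd degrees occur, since $\rho$ is odd. Write $\rho^{(1)}(y)=Ly$ and $\eta(y)=\rho(y)-Ly$. The matrix $L$ and the function $\eta$ depend on $\Sigma$, although $\rho$ does not.

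Suppose two jointly Gaussian vectors $\zeta,\zeta'$ each have law $\N(S)$ and have cross-covariance $\theta S$. Mehler's formula then gives
\[
\E\langle\rho^{(k)}(\zeta),\rho^{(l)}(\zeta')\rangle=\mathbf 1\{k=l\}\,\theta^k\,\E\|\rho^{(k)}(\zeta)\|^2 .
\]
We have $\theta=2^{-1/2}$ for the pairs $(y_+,y)$ and $(y_+,y')$, and $\theta=0$ for $(y,y')$. Consequently
\[
\E\Bigl[\Bigl\|\rho(y_+)-\frac{\rho(y)+\rho(y')}{\sqrt2}\Bigr\|^2\,\Big|\,\Sigma\Bigr]=\sum_{k\text{ odd}}\bigl(2-2^{(3-k)/2}\bigr)\,\E\bigl[\|\rho^{(k)}(y)\|^2\mid\Sigma\bigr].
\]
The coefficient is zero for $k=1$ and at least one for $k\ge3$. Averaging over $\Sigma$ and using~\eqref{eq:additive}, we get
\begin{equation}\label{eq:eta}
\E\|\eta(y)\|^2\le6\Delta .
\end{equation}

\paragraph{Step 3: One sample determines the linear part.}
Let $\E_{w'}$ denote expectation over $w'$ alone, and define
\[
F(v)=\frac1\sigma\,\E_{w'}\bigl[\rho(v+\sigma w')\,w'^\top\bigr].
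\]
This is a function of $v$ only. Substituting $\rho(\cdot)=L\,\cdot+\eta(\cdot)$ shows that
\[
F(v)-L=\frac1\sigma\,\E_{w'}\bigl[\eta(v+\sigma w')\,w'^\top\bigr].
\]
The coordinates of $w'$ are orthonormal in $L^2$. Bessel's inequality, applied to each coordinate of $\eta$, gives
\[
\|F(v)-L\|_F^2\le\sigma^{-2}\,\E_{w'}\|\eta(v+\sigma w')\|^2 .
\]
The pair $(\Sigma,v+\sigma w')$ has the same law as $(\Sigma,y)$. So~\eqref{eq:eta} implies
\begin{equation}\label{eq:learn}
\E\|F(v)-L\|_F^2\le6\Delta/\sigma^2 .
\end{equation}

\paragraph{Step 4: Conclusion.}
Given $(\Sigma,v)$, the vector $y$ has law $\N(S)$ with $S\preceq(\kappa+s)I$, and $\eta(y)$ is orthogonal to all linear functions of $y$. By~\eqref{eq:eta} and~\eqref{eq:learn},
\[
\E\|\rho(y)-F(v)y\|^2=\E\|\eta(y)\|^2+\E\|(L-F(v))y\|^2\le6\Delta\Bigl(1+\frac{\kappa+s}{\sigma^2}\Bigr).
\]
Finally, Lemma~\ref{lem:fisher}(a) and (b) give
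\[
J_v(s)-\ell_v(s)\le\E\|\rho_v-F(v)y\|^2\le2\Delta+12\Delta\Bigl(1+\frac{\kappa+s}{\sigma^2}\Bigr),
\]
which is the stated bound. \qed

\section{Discussion}\label{sec:discussion}

We have shown that, for well-conditioned covariances, replacing the Bayes mixture by one Gaussian costs $\Theta(p)$ nats in total in the worst case. The prior and the pattern of missing entries affect what can be learned about the covariance, but not this bound.

Three questions remain. First, for large $\kappa$ and $p$, the worst-case total gap per coordinate lies between constant multiples of $\log\kappa$, by~\eqref{eq:twopoint}, and $\kappa\log\kappa$. The extra factor $\kappa$ enters in Step 4 of Section~\ref{sec:pf-key}. Removing it would extend the theory to factor models with large spikes. Second, we assumed that the mean is known, and the rotation argument uses this. Third, our results are statistical. They reduce prediction to computing the posterior mean $\hS_t$, which may itself be intractable.

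\appendix

\section{Auxiliary identities}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

Given $\G_t$, the law $P_t$ is the posterior average of $\N(M\Sigma M^\top)$. For any rule $Q$, splitting the log-likelihood ratio at $P_t$ gives
\[
\E\,\KL\bigl(\N(M\Sigma M^\top)\,\|\,Q\bigr)=\MI(\Sigma;y_{t+1}\mid\G_t)+\E\,\KL(P_t\,\|\,Q).
\]
This proves (a) and (c).

The laws $P_t$ and $Q_t$ have the same first two moments. For a nondegenerate Gaussian $Q$, the function $\log(dQ_t/dQ)$ is quadratic, so $\KL(P_t\|Q)=\KL(P_t\|Q_t)+\KL(Q_t\|Q)$. A degenerate $Q$ has infinite risk. Hence $Q_t$ is the best Gaussian rule. The formula for $\bar r_t$ holds because the conditional mean of $(M\hS_tM^\top)^{-1}M\Sigma M^\top$ given $\G_t$ is the identity. \qed

\subsection{Proof of Lemma~\ref{lem:fisher}}\label{app:fisher}

Let $d$ denote the dimension of $x$.

\paragraph{Parts (a) and (b).}
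We have $\E[y\xi^\top\mid\Sigma,v]=I$ and $\E[yy^\top\mid v]=C_v+sI$. Since $F(v)y$ is a function of $(y,v)$,
\[
\E\|\rho_v-Fy\|^2=J_v(s)+\E\bigl[\tr\bigl(F(C_v+sI)F^\top\bigr)-2\tr F\bigr].
\]
The minimum is attained at $F=(C_v+sI)^{-1}$, which proves (a). Part (b) follows from $\rho=\E[\rho_v\mid y]$.

\paragraph{Part (c).}
Given $v$, the density $f$ of $y$ is the posterior average of the densities of $\N(S)$. Differentiating under the expectation gives $-\nabla\log f(y)=\rho_v$. So $J_v(s)$ is the mean Fisher information of $f$.

De Bruijn's identity~\cite{Sta59,Bar86} states the following. If $X$ has finite second moment, then for $\tau>0$ the derivative of $h(X+\sqrt\tau\,w)$ in $\tau$ is half the Fisher information of $X+\sqrt\tau\,w$. Given $v$, the law of $x$ is already a convolution with $\N(\frac12I)$, so the identity applies at all $s\ge0$. Thus
\[
h(x+\sqrt T\,w\mid v)-h(x\mid v)=\tfrac12\int_0^TJ_v .
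\]
The first entropy lies between $\frac d2\log(2\pi e(1+T))$ and $\frac d2\log(2\pi e(\kappa+T))$. The same bounds hold for $\frac12\log\det(2\pi e(C_v+TI))$, whose derivative in $T$ is $\frac12\tr(C_v+TI)^{-1}$. Therefore
\begin{align*}
h(x\mid v)&=\lim_{T\to\infty}\Bigl[\tfrac d2\log(2\pi eT)-\tfrac12\int_0^TJ_v\Bigr],\\
\tfrac12\E\log\det(2\pi eC_v)&=\lim_{T\to\infty}\Bigl[\tfrac d2\log(2\pi eT)-\tfrac12\int_0^T\ell_v\Bigr].
\end{align*}
The three identities follow by taking differences, since
\begin{gather*}
\KL(P\|\N(C))=\tfrac12\log\det(2\pi eC)-h(x),\qquad\MI(x;v)=h(x)-h(x\mid v),\\
\E\,\KL(\N(C_v)\|\N(C))=\tfrac12\E[\log\det C-\log\det C_v].
\end{gather*}

\paragraph{Part (d).}
Put $A_s=C+sI$, $B_s=C_v+sI$ and $H=C_v-C$. Then
\[
B_s^{-1}=A_s^{-1}-A_s^{-1}HA_s^{-1}+A_s^{-1}HB_s^{-1}HA_s^{-1}.
\]
Since $\E H=0$, we obtain
\[
\ell_v(s)-\ell(s)=\E\tr\bigl(A_s^{-2}HB_s^{-1}H\bigr)\ge0 .
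\]
All eigenvalues of $A_s$ and $B_s$ are at least one. Comparing eigenvalues gives $A_s^{-2}\preceq4A_{s+1}^{-2}$ and $B_s^{-1}\preceq2B_{s+1}^{-1}$. The map $(X,Y)\mapsto\tr(XHYH)$ is nondecreasing in each positive semidefinite argument, and the claim follows. \qed

\section{Proofs of the corollaries}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:info}}

By Lemma~\ref{lem:basic}(a) and the chain rule, $\MI_n=\sum_{t<n}r_t$. So part (a) restates Theorem~\ref{thm:main}(a).

With complete data, $r_t$ and $\bar r_t$ are optimal risks for a fixed task, so both are nonincreasing in $t$. Therefore
\begin{equation}\label{eq:window}
\bar r_{n+m}\le\frac1m\sum_{t=n}^{n+m-1}\bar r_t\le\frac{\MI_{n+m}-\MI_n}m+\frac{K_\kappa p}m\le r_n+\frac{K_\kappa p}m .
\end{equation}
This proves (b).

For (c), let $n=\lfloor\tau n_p\rfloor$ and $n_\pm=\lfloor(\tau\pm\varepsilon)n_p\rfloor$. Monotonicity of $r_t$ and the middle bound in~\eqref{eq:window} give
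\[
\frac{\MI_{n_+}-\MI_n}{n_+-n}\le r_n\le\bar r_n\le\frac{\MI_n-\MI_{n_-}+K_\kappa p}{n-n_-}.
\]
Divide by $p$, let $p\to\infty$, and then let $\varepsilon\to0$. \qed

\subsection{Proof of Corollary~\ref{cor:minimax}}

Fix a finite set $\mathcal T$ of sample sizes. For estimators $\Gamma=(\Gamma_t)_{t\in\mathcal T}$ with values in $\conv\mathcal S$, put
\[
\mathcal R(\Sigma,\Gamma)=\sum_{t\in\mathcal T}\E_\Sigma\KL\bigl(\N(\Sigma)\,\|\,\N(\Gamma_t)\bigr).
\]
This is continuous in $\Sigma$, because the loss is bounded and uniformly continuous and the law of the sample is continuous in total variation. For a prior $\pi$ on $\mathcal S$, Lemma~\ref{lem:basic}(b) shows that
\[
b(\pi):=\inf_\Gamma\int\mathcal R(\Sigma,\Gamma)\,\pi(d\Sigma)=\sum_{t\in\mathcal T}\bar r_t(\pi).
\]
The infimum is attained by the posterior means $\Gamma^\pi$, which lie in $\conv\mathcal S$.

The function $b$ is upper semicontinuous on the weakly compact set of priors, so it has a maximizer $\pi_\star$. Fix $\Sigma\in\mathcal S$, and let $\pi_\varepsilon$ be the mixture of $\pi_\star$ and the point mass at $\Sigma$, with weights $1-\varepsilon$ and $\varepsilon$. Then
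\[
b(\pi_\star)\ge b(\pi_\varepsilon)\ge(1-\varepsilon)\,b(\pi_\star)+\varepsilon\,\mathcal R(\Sigma,\Gamma^{\pi_\varepsilon}).
\]
Hence $\mathcal R(\Sigma,\Gamma^{\pi_\varepsilon})\le b(\pi_\star)$. By Bayes' formula, $\Gamma^{\pi_\varepsilon}\to\Gamma^{\pi_\star}$ pointwise as $\varepsilon\to0$. Bounded convergence gives
\[
\sup_{\Sigma\in\mathcal S}\mathcal R(\Sigma,\Gamma^{\pi_\star})\le\sum_{t\in\mathcal T}\bar r_t(\pi_\star).
\]

For (a), take $\mathcal T=\{n+m\}$, apply Cor.~\ref{cor:info}(b), and use $r_n(\pi_\star)\le R_n$. The lower bound $R_{n+m}\le\bar R_{n+m}$ holds by definition. For (b), take $\mathcal T=\{0,\dots,n-1\}$ and apply Cor.~\ref{cor:info}(a). For the final assertion, Lemma~\ref{lem:basic}(a) shows that under any prior, every sequence of rules has average cumulative risk at least $\MI_n$. \qed

\subsection{Proof of Corollary~\ref{cor:linear}}

Condition on $\G_t$. Let $P_t^z$ and $Q_t^z$ be the conditional laws of $y_{t+1}$ given $z$ when $y_{t+1}$ has law $P_t$ and $Q_t$, respectively. The channel from $y_{t+1}$ to $z$ is the same in both cases. So the chain rule and Lemma~\ref{lem:basic}(c) give $\E\,\KL(P_t^z\|Q_t^z)\le g_t$.

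The law $Q_t^z$ is Gaussian, with mean $\widehat y^{\,\mathsf{lin}}_{t+1}$ and covariance at most $\kappa I$. Put $e=\E[y_{t+1}\mid z,\G_t]-\widehat y^{\,\mathsf{lin}}_{t+1}$. The Donsker--Varadhan inequality, with linear test functions, yields
\[
\KL(P_t^z\|Q_t^z)\ge\sup_\theta\Bigl\{\langle\theta,e\rangle-\frac\kappa2\|\theta\|^2\Bigr\}=\frac{\|e\|^2}{2\kappa}.
\]
The excess mean squared error at time $t$ equals $\E\|e\|^2$, and so is at most $2\kappa g_t$. Summing over $t$ and applying Theorem~\ref{thm:main}(a) completes the proof. \qed

\end{document}
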